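\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\co}{\colon\thinspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{th:A}}
\newtheorem*{theoremB}{Theorem \ref{th:B}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
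\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Every integral representation of a surface group is homological]
{Every integral representation of a hyperbolic surface group is homological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every representation of a closed hyperbolic surface
  group into $\GL(k,\BZ)$ is a quotient of the homology representation
  of an action on a finitely generated free group, and also of the
  homological monodromy of a surface bundle over the given surface.
  Both statements fail for the torus.
\end{abstract}
\maketitle


\section{Introduction}\label{sc:intro}

The outer automorphism group of a free group $F_k$ and the mapping
class group of a closed oriented surface $S_g$ are linked to
arithmetic groups by their actions on first homology:
\[ \Out F_k \longrightarrow \GL(k,\BZ), \qquad
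   \MCG(S_g) \longrightarrow \Sp(2g,\BZ). \]
A basic problem is to decide what restrictions a collection of
matrices must satisfy if it comes from a free group or from a surface.

For a single matrix there are none.  Both maps are onto, and they
remain onto when restricted to the elements with the richest
dynamics.  Papadopoulos proved that each matrix in $\Sp(2g,\BZ)$, $g
\geq 2$, is induced by a pseudo-Anosov mapping class
\cite{Papadopoulos}.  Clay and Pettet proved that each matrix in
$\GL(k,\BZ)$, $k \geq 3$, is induced by an outer automorphism that is
\emph{hyperbolic} and \emph{fully irreducible}, meaning that no power
of it fixes the conjugacy class of a nontrivial element or of a
nontrivial proper free factor \cite{Clay-Pettet}.

These are theorems about bundles over a circle.  Over a general base
the matrix is replaced by a representation $\rho\co \Gamma \to
\GL(k,\BZ)$ of the fundamental group, and the lifts of the generators
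have to satisfy the relations of $\Gamma$.  Now there are
restrictions.  For instance, every homomorphism from $\SL(3,\BZ)$ to a
mapping class group or to $\Out F_n$ has finite image
\cite{Farb-Masur,Bridson-Wade}, so its standard representation does
not occur in the homology of any action on a surface or a free group,
however large the genus or the rank.

The first case after the circle is that of a closed surface.  Here one
cannot expect $\rho$ itself to lift.  The signature of a surface
bundle over a surface is determined by its homological monodromy
\cite{Meyer}, and Kotschick's bound on the signature \cite{Kotschick}
shows that no maximal representation of a closed hyperbolic surface
group into $\Sp(2g,\BZ)$ lifts to $\MCG(S_g)$.  Our main theorem says
that all restrictions disappear once the fiber is allowed to have
additional homology.

\begin{theoremA}
  Suppose $\Gamma$ is virtually the fundamental group of a closed
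  hyperbolic surface, and let $\rho\co \Gamma \to \GL(k,\BZ)$ be any
  homomorphism.
  \begin{enumerate}
  \item There is a homomorphism $\Gamma \to \Aut F_n$, for some $n$,
    and a $\Gamma$--equivariant epimorphism $F_n \to \BZ^k$.
  \item There is an orientation preserving action of $\Gamma$ on a
    closed connected oriented surface $S$ and a $\Gamma$--equivariant
    epimorphism $H_1(S,\BZ) \to \BZ^k$.
  \end{enumerate}
  In both cases the action can be chosen to be faithful on first
  homology, so that $\Gamma$ embeds in $\Out F_n$ and in $\MCG(S)$.
\end{theoremA}

\begin{remark}\label{rm:torus}
  Both statements are false for $\Gamma = \BZ^2$ (Corollary
  \ref{co:torus}).  Thus they hold for the fundamental group of a
  closed orientable surface exactly when the genus is not one.
\end{remark}

As a consequence we can say exactly which irreducible local systems
occur in surface bundles over a given surface.

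\begin{theoremB}
  Let $B$ be a closed hyperbolic surface and let $\rho\co \pi_1(B) \to
  \GL(m,\BC)$ be irreducible.  The following are equivalent.
  \begin{enumerate}
  \item The trace of every $\rho(\gamma)$ is an algebraic integer.
  \item For some bundle over $B$ whose fiber $S$ is a closed oriented
    surface, $\rho$ is a quotient of $H_1(S,\BC)$.
  \item For some homomorphism $\pi_1(B) \to \Out F_n$, the
    representation $\rho$ is a quotient of $H_1(F_n,\BC)$.
  \end{enumerate}
  The same is true with ``composition factor'' in place of
  ``quotient''.
\end{theoremB}

The situation for algebraic families is quite different.  There the
local system must underlie a variation of Hodge structure, and on a
very general curve of genus $g$ it must have finite monodromy or rank
at least $2\sqrt{g+1}$ \cite{Landesman-Litt}.  The Zariski dense
surface subgroups of $\SL(3,\BZ)$ in \cite{LRT} underlie no such
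variation, since $\SL(3,\BR)$ is not of Hodge type \cite{Simpson}.  By
Theorem \ref{th:A} they nevertheless occur in surface bundles.

Earlier work on homological monodromy has mostly concerned the image
of the representation.  Many arithmetic groups are known to act on the
homology of finite covers of graphs and surfaces
\cite{Grunewald-Lubotzky,GLLM}, and arithmeticity is known for some
Kodaira fibrations \cite{Salter-Tshishiku}.  Lifting problems for
surface groups have also been solved by adding handles to the base,
which absorb the failure of the surface relation
\cite{Kotschick-Morita,Bowden}.  That method replaces $\rho$ by a
representation of a larger surface group with a large kernel.  In
Theorem \ref{th:A} the base and the representation are both
prescribed, and $\rho$ may be faithful.

We do not attempt to lift the matrices $\rho(\gamma)$ at all.  We cut
the base along a system of curves and let a finite graph change as a
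curve is crossed, by sliding the ends of some edges along paths made
of other edges.  If the slides attached to two intersecting curves
commute, the result is an action of the surface group.  This way of
building actions is familiar from embeddings through right-angled
Artin groups \cite{Crisp-Wiest,CLM,Taylor}.  Its apparent drawback is
that the path used for a slide is invariant along the corresponding
curve, whereas $V = \BZ^k$ may contain no nonzero vector fixed by any
nontrivial element of $\Gamma$.

To get around this we enlarge $V$.  For a point $x$ of the base
$\Sigma$, the relative cohomology group $H^1(\Sigma,x;V)$ is an
extension of the trivial module $H^1(\Sigma;V)$ by $V$, provided $V$
has no invariants.  (The idea of letting a point move in twisted
cohomology also underlies the constructions of Long--Moody and Katz
\cite{Long,Katz}.)  Each cocycle that vanishes on a subsurface gives a
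vector that is invariant over that subsurface.  In Section
\ref{sc:cocycles} we show, for twelve explicit subsurfaces of a
surface of genus $17$, that along each boundary curve of one of them
these vectors are integer combinations of vectors belonging to the
others.  These linear relations dictate the slides.  In Section
\ref{sc:free} we dispose of the extra module $H^1(\Sigma;V)$ by using
a finite subset of it as the vertex set of the graph, so that closed
paths see only $V$.  Section \ref{sc:surface} turns edge slides into
handle slides, and Section \ref{sc:main} contains the proofs of the
theorems.

\begin{remark}\label{rm:limits}
  When $k \geq 2$ and $\rho$ is irreducible over $\BQ$ on every finite
  index subgroup, we can arrange, virtually and over $\BQ$, that the
  image of $\Gamma$ contains fully irreducible or pseudo-Anosov
  elements (Proposition \ref{prop:irreducible}).  We do not prove that
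  all elements of infinite order can be made hyperbolic and fully
  irreducible, nor that the quotient in Theorem \ref{th:A} can be made
  a direct summand.
\end{remark}


\section{Preliminaries}\label{sc:prelim}


\subsection{Realizations}\label{ssc:realizations}

A \emph{$\Gamma$--lattice} is a free abelian group of finite rank with
an action of $\Gamma$.

\begin{definition}
  A \emph{free realization} of a $\Gamma$--lattice $V$ is an action of
  $\Gamma$ by automorphisms on a finitely generated free group $F$,
  together with an equivariant epimorphism $F \to V$.  A \emph{surface
  realization} of $V$ is an action of $\Gamma$ by orientation
  preserving homeomorphisms on a closed connected oriented surface
  $S$, together with an equivariant epimorphism $H_1(S,\BZ) \to V$.
\end{definition}

Realizations pass to subgroups of $\Gamma$ and to quotients of $V$.
They also pass to finite index overgroups.

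\begin{lemma}\label{lm:induction}
  Let $V$ be a $\Gamma$--lattice and let $\Gamma' \leq \Gamma$ have
  finite index.
  \begin{enumerate}
  \item If $V$ has a free realization over $\Gamma'$, then it has one
    over $\Gamma$.
  \item If $V$ has a surface realization over $\Gamma'$ in which
    $\Gamma'$ fixes a disk pointwise, then it has a surface
    realization over $\Gamma$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Given a free realization $p\co F \to V$ over $\Gamma'$, let
  $\widehat{F}$ be generated by symbols $[\gamma,f]$, for $\gamma \in
  \Gamma$ and $f \in F$, subject to $[\gamma,f][\gamma,f'] =
  [\gamma,ff']$ and $[\gamma\gamma',f] = [\gamma,\gamma'f]$ for
  $\gamma' \in \Gamma'$.  This is a free product of $[\Gamma:\Gamma']$
  copies of $F$.  The group $\Gamma$ acts by left multiplication on
  the first coordinate, and $[\gamma,f] \mapsto \gamma p(f)$ is an
  equivariant epimorphism onto $V$.

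  For (2) we may shrink $\Gamma'$ and assume that it is normal.  Let
  $S_0$ be the given surface with the interior of the fixed disk
  removed.  The boundary of $\Gamma \times_{\Gamma'} S_0$ is
  equivariantly homeomorphic to $(\Gamma/\Gamma') \times S^1$.  The
  finite group $\Gamma/\Gamma'$ is the deck group of a cover of some
  closed oriented surface by a connected surface $C$.  Remove an orbit
  of small disks from $C$ and attach $\Gamma \times_{\Gamma'} S_0$
  equivariantly.  The first homology of the resulting surface is
  \[ H_1(C,\BZ) \oplus \bigl(\BZ\Gamma \otimes_{\BZ\Gamma'}
  H_1(S_0,\BZ)\bigr), \]
  and the second summand maps equivariantly onto $V$.
\end{proof}


\subsection{A surface in the six-dimensional cube}\label{ssc:cube}

We use one of Coxeter's skew polyhedra \cite{Coxeter}.  Index the
coordinates of $[-1,1]^6$ by $\BZ/6$, whose elements we call
\emph{colors}.  Let $\Sigma$ be the union of all the square faces of
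the cube whose two free coordinates are consecutive.  It contains
every vertex and edge of the cube, and the link of each vertex is a
hexagon.  Hence $\Sigma$ is a closed connected surface.  It is
oriented by the forms
\[ \Bigl(\prod_{t \neq s,s+1} y_t\Bigr)\, dy_s \wedge dy_{s+1} \]
on its squares, and $\chi(\Sigma) = 64 - 192 + 96 = -32$.  Fix a
vertex $x_0$ and put $\pi = \pi_1(\Sigma,x_0)$.  An \emph{$s$--edge}
is an edge of $\Sigma$ whose free coordinate is $s$.

For a vertex $x$ and a set of colors $T$, let
\[ \Sigma_T(x) = \{ y \in \Sigma \mid y_t = x_t \mbox{ for all } t \in
T \}. \]
This subcomplex is connected, since it contains the $1$--skeleton of a
face of the cube.  Three cases will be needed.
\begin{itemize}
\item If $T = \{s\}$, we call $\Sigma_T(x)$ a \emph{half} of color
  $s$.  There are twelve halves.
\item If $T$ has two elements, we call $\Sigma_T(x)$ a \emph{quarter}.
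\item If $T$ is the set $T_s = \{s+2,s+3,s+4\}$, we call $\Sigma_T(x)$
  an \emph{$s$--band}.
\end{itemize}

An $s$--band is an annulus: it is the product of the boundary of a
square, in the coordinates $s-1$ and $s+1$, with an interval in the
coordinate $s$.  Each half of color $s$ meets it in one of its two
boundary circles.  Every $s$--edge lies in a unique $s$--band, and two
$s$--edges of the same square of $\Sigma$ lie in the same $s$--band.

\begin{lemma}\label{lm:quarter}
  The fundamental group of a quarter is nonabelian and injects into
  $\pi$.
\end{lemma}

\begin{proof}
  Setting $y_t = x_t$ for $t \in T$ retracts $\Sigma$ onto
  $\Sigma_T(x)$, which gives injectivity.  A quarter has $16$
  vertices, $32$ edges and at most $12$ squares, so its Euler
  characteristic is negative.  Being a proper subcomplex of a
  connected surface, it is homotopy equivalent to a graph.
\end{proof}


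\subsection{Local coefficients}\label{ssc:local}

We regard a $\pi$--lattice $V$ as a local system on $\Sigma$, with
fiber $V_x$ over $x$.  For a subcomplex $P \subseteq \Sigma$, write
\[ U(P) = H^1(\Sigma,P;V), \qquad L = H^1(\Sigma;V). \]
These are finitely generated abelian groups.  An inclusion $P'
\subseteq P$ induces a map $U(P) \to U(P')$, written $u \mapsto
u|_{P'}$, which is an isomorphism when the inclusion is a homotopy
equivalence.  The image of $u \in U(P)$ in $L = U(\emptyset)$ is
denoted by $\bar{u}$.

If $V^\pi = 0$, then for each vertex $x$ the sequence of the pair
$(\Sigma,x)$ reads
\begin{equation}\label{eq:extension}
  0 \to V_x \to U(x) \to L \to 0.
\end{equation}
For an edge $[x,x']$ of $\Sigma$, the isomorphisms $U(x) \leftarrow
U([x,x']) \to U(x')$ define an isomorphism $\theta_{x,x'}\co U(x) \to
U(x')$.  By naturality of the connecting homomorphism, its restriction
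to $V_x$ is the parallel transport $V_x \to V_{x'}$.  Moreover:
\begin{equation}\label{eq:flat}
  \theta_{x,x'}(u|_x) = u|_{x'} \qquad \mbox{if } u \in U(P)
  \mbox{ and } [x,x'] \subseteq P.
\end{equation}


\subsection{Finite quotients}\label{ssc:finite}

The next two results supply the finite quotients of $\pi$ used in
Section \ref{sc:cocycles}.

\begin{theorem}[\cite{GBaumslag,BBaumslag}]\label{th:residual}
  Given finitely many nontrivial elements of a closed orientable
  surface group, there is a homomorphism to a finitely generated free
  group that kills none of them.
\end{theorem}

\begin{theorem}[\cite{MVW}]\label{th:approximation}
  A finitely generated Zariski dense subgroup of $\SL(2,\BZ)$ maps
  onto $\SL(2,\BF_p)$ for all but finitely many primes $p$.
\end{theorem}


\subsection{Irreducible subgroups}\label{ssc:irreducible}

The following theorems are needed only for Proposition
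\ref{prop:irreducible} and Corollary \ref{co:torus}.  On the torus,
pseudo-Anosov means Anosov.

\begin{theorem}[\cite{Handel-Mosher,BFH}]\label{th:HM}
  For $n \geq 2$, a finitely generated subgroup of $\Out F_n$ contains
  a fully irreducible element or virtually fixes the conjugacy class
  of a nontrivial proper free factor.  The centralizer of a fully
  irreducible element is virtually cyclic.
\end{theorem}

\begin{theorem}[\cite{Ivanov}]\label{th:Ivanov}
  An infinite subgroup of the mapping class group of a closed oriented
  surface contains a pseudo-Anosov element or virtually fixes the
  isotopy class of an essential simple closed curve.  The centralizer
  of a pseudo-Anosov element is virtually cyclic.
\end{theorem}


\section{Producing cocycles}\label{sc:cocycles}

Our aim here is to split a cocycle that vanishes on an intersection of
halves into cocycles that each vanish on an entire half.  The
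splitting has to be integral, since its coefficients will count edges
in a path.  It is available under the following hypothesis.

\begin{definition}
  A $\pi$--lattice $V$ is \emph{admissible} if $V^\pi = 0$ and
  $H_0(P;V) = 0$ for every quarter $P$.
\end{definition}

The hypothesis costs nothing up to finite index.

\begin{lemma}\label{lm:admissible}
  For every $\pi$--lattice $V$ there is a nonzero $\pi$--lattice $W$,
  on which $\pi$ acts through a finite group, such that $V \otimes W$
  is admissible.
\end{lemma}

\begin{proof}
  Let $k$ be the rank of $V$, and let $\pi_1,\ldots,\pi_r \leq \pi$
  represent the fundamental groups of the quarters.  Each contains a
  nontrivial commutator by Lemma \ref{lm:quarter}.  By Theorem
  \ref{th:residual} there is a homomorphism from $\pi$ to a free
  subgroup of $\SL(2,\BZ)$ under which each $\pi_i$ has nonabelian
  free image.  These images are Zariski dense.  By Theorem
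  \ref{th:approximation} we can choose distinct primes $p,q > 2k+3$
  such that each $\pi_i$ maps onto both $G_p = \PSL(2,\BF_p)$ and $G_q
  = \PSL(2,\BF_q)$.  As these are nonisomorphic simple groups, each
  $\pi_i$ maps onto $G = G_p \times G_q$.

  Let $I_p \subset \BZ G_p$ and $I_q \subset \BZ G_q$ be the
  augmentation ideals and put $W = I_p \otimes I_q$.  The coinvariants
  of $G_p$ on $I_p$ are $I_p/I_p^2 \cong H_1(G_p,\BZ) = 0$, and
  likewise for $q$.  Hence $W_{G_p} = W_{G_q} = 0$.

  We claim that if $K$ is a field and $M$ is a $K\pi_i$--module of
  dimension at most $k$, then every $\pi_i$--equivariant linear map
  $f\co W \otimes K \to M$ is zero.  The kernel of $f$ is
  $G$--invariant, so the image of $f$ is a quotient $G$--module of $W
  \otimes K$.  By symmetry we may assume that $K$ does not have
  characteristic $p$.  In a nontrivial, hence faithful, representation
  of $G_p$ over $K$, an element $u$ of order $p$ has a primitive
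  $p$-th root of unity as an eigenvalue.  Since $u$ is conjugate to
  $u^{a^2}$ for all $a \in \BF_p^\times$, it then has at least $(p-1)/2
  > k$ distinct eigenvalues.  Therefore $G_p$ acts trivially on the
  image of $f$, and the claim follows from $W_{G_p} = 0$.

  If the finitely generated abelian group $(V \otimes W)_{\pi_i}$ were
  nonzero, it would map onto some $\BF_\ell$.  This would give a
  nonzero equivariant map $W \otimes \BF_\ell \to \Hom(V,\BF_\ell)$,
  contrary to the claim.  Finally, $W \otimes \BQ$ is isomorphic to
  its dual because $G$ is finite.  A nonzero invariant vector of $V
  \otimes W$ would thus give a nonzero equivariant map $W \otimes \BQ
  \to V \otimes \BQ$, which the claim also excludes.
\end{proof}

\begin{proposition}\label{prop:spanning}
  Suppose $V$ is admissible.  For every vertex $x$ and every nonempty
  set of colors $T$, the sum of the restriction maps
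  \[ \bigoplus_{t \in T} U\bigl(\Sigma_{\{t\}}(x)\bigr) \longrightarrow
  U\bigl(\Sigma_T(x)\bigr) \]
  is onto.
\end{proposition}

\begin{proof}
  We induct on $|T|$, the case $|T| = 1$ being trivial.  Choose $t \in
  T$ and put $P = \Sigma_{T - \{t\}}(x)$ and $P' = \Sigma_{\{t\}}(x)$.
  Then $P \cap P' = \Sigma_T(x)$, and the relative Mayer--Vietoris
  sequence contains
  \[ U(P) \oplus U(P') \to U(P \cap P') \to H^2(\Sigma,P \cup P';V). \]
  It suffices to show that the last group vanishes.  By
  Poincar\'e--Lefschetz duality it is isomorphic to $H_0(Z;V)$, where
  $Z = \Sigma - (P \cup P')$.

  Let $y \in Z$.  Then $y_t \neq x_t$, and $y_u \neq x_u$ for some $u
  \in T - \{t\}$.  Move the coordinates $y_t$ and $y_u$ linearly to
  $-x_t$ and $-x_u$.  This path stays in the smallest closed cell
  containing $y$, it stays in $Z$, and it ends in the quarter
  $\Sigma_{\{t,u\}}(-x)$.  That quarter is connected and contained in
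  $Z$.  Thus every component of $Z$ contains a quarter.  The zeroth
  homology of the component is a quotient of that of the quarter,
  which is zero.
\end{proof}


\section{Producing free group automorphisms}\label{sc:free}

Fix an admissible $\pi$--lattice $V$.  We will attach a finite graph
$G_x$ to each vertex $x$ of $\Sigma$, and an isomorphism of
fundamental groupoids to each edge of $\Sigma$.

For each half $R$ choose a finite generating family of $U(R)$, and let
$D$ be the disjoint union of these twelve families.  So every $d \in
D$ belongs to a definite half, whose color we call the color of $d$.
We say that $d$ is \emph{active} at a vertex $x$ if $x$ lies in the
half of $d$.  A \emph{guide} for an $s$--band $Y$ is an element of $D$
whose half has color in $T_s$ and contains $Y$.  A guide for $Y$ is
active at every vertex of $Y$.

Let $d \in D$ belong to a half $R$ of color $s$, and let $Y$ be an
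$s$--band.  The inclusion of the circle $R \cap Y$ in $Y$ is a
homotopy equivalence, so there is a unique $d_Y \in U(Y)$ with
$d_Y|_{R \cap Y} = d|_{R \cap Y}$.  By Proposition
\ref{prop:spanning} with $T = T_s$, we can choose integers $n_g =
n_g(d,Y)$ such that
\begin{equation}\label{eq:guides}
  d_Y = \sum_{g} n_g \, g|_Y, \qquad \mbox{and hence} \qquad
  \bar{d} = \sum_{g} n_g \, \bar{g},
\end{equation}
where $g$ runs over the guides for $Y$.  Next let $v_1,\ldots,v_k$ be
a basis of $V_{x_0} \subseteq U(x_0)$.  By Proposition
\ref{prop:spanning} with $T = \BZ/6$, we can choose integers $m_{j,g}$
such that
\begin{equation}\label{eq:basis}
  v_j = \sum_{g} m_{j,g} \, g|_{x_0},
\end{equation}
where $g$ runs over the elements of $D$ active at $x_0$.  Let $N \geq
1$ be an integer bounding the absolute values of the finitely many
coefficients chosen in \eqref{eq:guides} and \eqref{eq:basis}.

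Consider the box $\CC = \{-N,\ldots,N\}^D \subset \BZ^D$ and the
homomorphism
\[ \sigma\co \BZ^D \to L, \qquad \sigma(b) = \sum_{d \in D} b_d \,
\bar{d}. \]
Write $\one_d$ for the basis vector of $\BZ^D$ indexed by $d$.  All
the graphs $G_x$ have the same finite sets of vertices and of oriented
edges:
\[ \Omega = \sigma(\CC), \qquad \CE = \{ (b,d) \in \CC \times D \mid b
+ \one_d \in \CC \}. \]
An edge $e = (b,d)$ inherits from $d$ its color and the properties of
being active and of being a guide.  Put $o(e) = \sigma(b)$ and
$\tau(e) = \sigma(b + \one_d)$.  The endpoints of $e$ in $G_x$, and its
\emph{label} $\lambda_x(e) \in U(x)$, are as follows.
\begin{itemize}
\item If $e$ is active at $x$, it runs from $o(e)$ to $\tau(e)$ and
  $\lambda_x(e) = d|_x$.
\item Otherwise it is a loop at $o(e)$ and $\lambda_x(e) = 0$.
\end{itemize}

Let $\Pi_x$ be the fundamental groupoid of $G_x$ with object set
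$\Omega$.  It is the free groupoid on the edges, so $\lambda_x$
extends additively to $\Pi_x$.  The label of a path from $\omega$ to
$\omega'$ has image $\omega' - \omega$ in $L$, since this is so for
single edges.  By \eqref{eq:extension}, closed paths have their labels
in $V_x$.

A lattice path in $\CC$ from $b$ to $b'$ that moves only in directions
active at $x$ determines an edge path in $G_x$ from $\sigma(b)$ to
$\sigma(b')$.  Its label is $\sum_g (b'_g - b_g)\, g|_x$.

\begin{lemma}\label{lm:guide-path}
  Let $e = (b,d)$ have color $s$ and let $Y$ be an $s$--band.  There
  is a word $w(e,Y)$ in the guide edges for $Y$ which, for every
  vertex $y$ of $Y$, is a path in $G_y$ from $o(e)$ to $\tau(e)$ with
  label $d_Y|_y$.
\end{lemma}

\begin{proof}
  Let $b' \in \CC$ be obtained from $b$ by setting to zero all
  coordinates indexed by guides for $Y$.  Choose a lattice path $w_1$
  in $\CC$ from $b$ to $b'$ that moves only in guide directions.  By
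  the choice of $N$ there is also such a path $w_2$ from $b'$ to $b' +
  \sum_g n_g \one_g$.  Since $d$ is not a guide for $Y$, the
  $d$--coordinate is constant along $w_1$.  Hence the translate $w_3$
  of $w_1$ by $\one_d$ lies in $\CC$; it runs from $b + \one_d$ to $b' +
  \one_d$.

  By \eqref{eq:guides}, the terminal points of $w_2$ and $w_3$ have
  the same image under $\sigma$.  Therefore $w(e,Y) = w_1w_2w_3^{-1}$
  is a path in $G_y$ from $o(e)$ to $\tau(e)$.  The labels of $w_1$
  and $w_3$ cancel, and the label of $w_2$ is $\sum_g n_g\, g|_y =
  d_Y|_y$.
\end{proof}

Fix one such word for each pair $(e,Y)$.  Now let $[x,x']$ be an
$s$--edge of $\Sigma$ and let $Y$ be the $s$--band containing it.  An
edge $e \in \CE$ of color $s$ is active at exactly one of $x$ and
$x'$, while an edge of another color is active at both or at neither.
Define $h_{x,x'}\co \Pi_x \to \Pi_{x'}$ to be the identity on $\Omega$
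and set
\begin{equation}\label{eq:slide}
  h_{x,x'}(e) =
  \begin{cases}
    e \, w(e,Y) & \mbox{if $e$ has color $s$ and is active at $x$,} \\
    e \, w(e,Y)^{-1} & \mbox{if $e$ has color $s$ and is active at $x'$,} \\
    e & \mbox{if $e$ does not have color $s$.}
  \end{cases}
\end{equation}
In the first case $e$ is a loop at $o(e)$ in $G_{x'}$, so the right
side runs from $o(e)$ to $\tau(e)$.  In the second case the right side
is a loop at $o(e)$.  Thus \eqref{eq:slide} respects endpoints and
defines a morphism of groupoids.

\begin{lemma}\label{lm:slides}
  The morphisms $h_{x,x'}$ have the following properties.
  \begin{enumerate}
  \item $h_{x',x}$ is inverse to $h_{x,x'}$.
  \item $\lambda_{x'} \circ h_{x,x'} = \theta_{x,x'} \circ \lambda_x$.
  \item The two edge paths of length two joining opposite corners of a
    square of $\Sigma$ give the same composite.
  \end{enumerate}
\end{lemma}

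\begin{proof}
  The words $w(e,Y)$ contain no edge of color $s$, so $h_{x,x'}$ and
  $h_{x',x}$ fix them.  This proves (1).

  We check (2) on an edge $e = (b,d)$.  If the color of $e$ is not
  $s$, then either both labels are zero, or $[x,x']$ lies in the half
  of $d$ and \eqref{eq:flat} applies.  If $e$ has color $s$ and is
  active at $x$, then $\lambda_x(e) = d|_x = d_Y|_x$.  By
  \eqref{eq:flat} and Lemma \ref{lm:guide-path}:
  \[ \theta_{x,x'}(\lambda_x(e)) = d_Y|_{x'} = \lambda_{x'}(e\,w(e,Y)). \]
  If $e$ has color $s$ and is active at $x'$, then $\lambda_x(e) = 0$
  and
  \[ \lambda_{x'}(e\,w(e,Y)^{-1}) = d|_{x'} - d_Y|_{x'} = 0. \]

  For (3), suppose the square has free coordinates $s$ and $s+1$.  Its
  two $s$--edges lie in the same $s$--band, and the two paths cross
  them in the same direction, so they give the same substitution
  \eqref{eq:slide}.  The same holds for its two $(s+1)$--edges.  The
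  first substitution alters only edges of color $s$ and the second
  only edges of color $s+1$.  The words they append have colors in
  $T_s \cup T_{s+1}$, a set that contains neither $s$ nor $s+1$.
  Hence the two substitutions commute.
\end{proof}

\begin{proposition}\label{prop:free}
  Every admissible $\pi$--lattice has a free realization.
\end{proposition}

\begin{proof}
  By Lemma \ref{lm:slides}(1) and (3), the composite of the
  $h_{x,x'}$ along an edge loop of $\Sigma$ at $x_0$ depends only on
  the homotopy class of the loop.  So $\pi$ acts on $\Pi_{x_0}$,
  fixing every object.  In particular it acts on the finitely
  generated free group $F = \pi_1(G_{x_0},0)$.  The label is a
  homomorphism $\lambda_{x_0}\co F \to V_{x_0}$.  It is equivariant by
  Lemma \ref{lm:slides}(2), because $\theta_{x,x'}$ restricts to
  parallel transport in $V$.

  To see that it is onto, take a lattice path in $\CC$ from $0$ to
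  $\sum_g m_{j,g} \one_g$ that moves only in directions active at
  $x_0$.  By \eqref{eq:basis} the corresponding edge path in $G_{x_0}$
  has label $v_j$.  It is closed, since $v_j$ has image $0$ in $L$.
\end{proof}


\section{Producing surface homeomorphisms}\label{sc:surface}

We keep the notation of Section \ref{sc:free} and replace the vertices
of $G_x$ by surfaces and its edges by tubes.  The substitutions
\eqref{eq:slide} become handle slides.  We are free to give the vertex
surfaces large genus, and we use this to give commuting substitutions
disjoint supports.

\begin{proposition}\label{prop:surface}
  Every admissible $\pi$--lattice has a surface realization in which
  $\pi$ fixes a disk pointwise.
\end{proposition}

\begin{proof}
  For each $\omega \in \Omega$ take an oriented sphere $P_\omega$
  containing a \emph{base disk} with center $p_\omega$.  For each $e
  \in \CE$ choose further disks
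  \[ A_e, B_e^0 \subset P_{o(e)}, \qquad B_e^1 \subset P_{\tau(e)}. \]
  All of these disks are to be disjoint, and each is identified with
  the unit disk in $\BC$, preserving orientation.  To \emph{glue $e$
  in state $i$} is to remove the interiors of $A_e$ and $B_e^i$ and
  identify their boundaries by complex conjugation.  We call the
  resulting circle $c_e$, and we record a crossing of $c_e$ from the
  side of $A_e$ by the letter $e$.  The state of $e$ at a vertex $x$
  of $\Sigma$ is $1$ if $e$ is active at $x$ and $0$ otherwise.

  Let $S_x$ be the closed oriented surface obtained from $\bigsqcup
  P_\omega$ by gluing every edge in its state at $x$.  For an
  $s$--band $Y$, let $S_Y$ be obtained by gluing only the edges with
  color in $T_s$; their states are constant on $Y$.

  For every $s$--band $Y$ and every edge $e$ of color $s$, draw an arc
  $\alpha(e,Y)$ in $S_Y$ from $\partial B_e^0$ to $\partial B_e^1$
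  whose crossings with the circles spell the word $w(e,Y)$, and which
  otherwise meets the chosen disks only at its endpoints.  In
  $\bigsqcup P_\omega$ these arcs form a finite collection of
  segments.  Put all the segments in general position, with distinct
  endpoints.  Near each double point attach a small handle to the
  relevant $P_\omega$ and lead one strand over it.  We keep the names
  $P_\omega$, $S_x$ and $S_Y$ for the modified surfaces.  The segments
  are now embedded and pairwise disjoint.

  Let $N(e,Y)$ be a thin regular neighborhood of $B_e^0 \cup
  \alpha(e,Y) \cup B_e^1$ in $S_Y$.  It is a disk.  For fixed $Y$
  these disks are pairwise disjoint.  The disk $N(e,Y)$ misses the
  base disks, and it misses all disks of edges with color $s-1$, $s$
  or $s+1$ other than $B_e^0$ and $B_e^1$.

  Orient the $s$--edges $[x,x']$ of $Y$ so that $x_s = 1$ and $x'_s =
  -1$, and for $e$ of color $s$ let $i(e)$ be the state of $e$ at $x$.
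  This does not depend on the choice of the $s$--edge.  Choose a
  homeomorphism $f_Y$ of $S_Y$ that is the end of an isotopy of the
  identity supported in $\bigcup_e N(e,Y)$, and that carries each
  $B_e^{i(e)}$ to $B_e^{1-i(e)}$ respecting their identifications with
  the unit disk.  For each such $s$--edge, $f_Y$ induces an
  orientation preserving homeomorphism $f_{x,x'}\co S_x \to S_{x'}$
  that fixes the base disks.  Put $f_{x',x} = f_{x,x'}^{-1}$.

  Consider a square of $\Sigma$ with free coordinates $s$ and $s+1$,
  and let $Y$ and $Y'$ be the $s$--band and the $(s+1)$--band
  containing it.  Glue the edges of the other four colors, in the
  states they have on the square.  Both $f_Y$ and $f_{Y'}$ induce
  homeomorphisms of the resulting surface.  In it, the sets
  \[ B_e^0 \cup \alpha(e,Y) \cup B_e^1 \quad \mbox{and} \quad
  B_{e'}^0 \cup \alpha(e',Y') \cup B_{e'}^1 \]
  are disjoint whenever $e$ has color $s$ and $e'$ has color $s+1$.
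  Indeed the arcs are disjoint, and neither arc meets the disks in the
  other set, because $s+1 \notin T_s$ and $s \notin T_{s+1}$.  There
  are finitely many such pairs, so we may take the neighborhoods thin
  enough that $f_Y$ and $f_{Y'}$ have disjoint supports.  They then
  commute, and the two composites around the square agree.  It follows
  that $\pi$ acts on $S_{x_0}$, fixing the base disks.

  Let $\kappa_x$ be the morphism from the fundamental groupoid of
  $S_x$, based at the points $p_\omega$, to $\Pi_x$ that records the
  crossings of a path with the circles $c_e$.  It is induced by the
  collapse of $S_x$ onto its dual graph $G_x$, and it is onto.  We
  claim that
  \begin{equation}\label{eq:collapse}
    \kappa_{x'} \circ (f_{x,x'})_* = h_{x,x'} \circ \kappa_x.
  \end{equation}
  It is enough to treat $x_s = 1$ and to check \eqref{eq:collapse} on
  two kinds of paths, which generate the groupoid.

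  The first kind crosses no circle of color $s-1$, $s$ or $s+1$.  Such
  a path can be viewed in $S_Y$, where it is homotopic relative to its
  endpoints to its image under $f_Y$.  Its reduced crossing word is
  therefore unchanged, in agreement with \eqref{eq:slide}.

  The second kind has the form $\beta\gamma$.  Here $e$ has color
  $s-1$, $s$ or $s+1$ and state $i$ at $x$, the path $\beta$ runs from
  a base point to $\partial A_e$, the path $\gamma$ runs from the
  corresponding point of $\partial B_e^i$ to a base point, and neither
  crosses a circle.  The isotopy defining $f_Y$ fixes the endpoints of
  $\beta$, so the reduced crossing word of $f_Y(\beta)$ is empty.  If
  $e$ has color $s \pm 1$ the same is true of $\gamma$, and the image
  of $\beta\gamma$ has word $e$.  If $e$ has color $s$, then
  $f_Y(\gamma)$ is homotopic in $S_Y$ to a path in $N(e,Y)$ from
  $\partial B_e^{1-i}$ to $\partial B_e^i$ followed by $\gamma$.  So
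  the image of $\beta\gamma$ has word $e\,w(e,Y)$ when $i = 1$ and
  $e\,w(e,Y)^{-1}$ when $i = 0$.  This proves \eqref{eq:collapse}.

  Let $S$ be the component of $S_{x_0}$ containing $p_0$.  It is
  $\pi$--invariant.  By \eqref{eq:collapse} and the proof of
  Proposition \ref{prop:free}, the map $\lambda_{x_0} \circ
  \kappa_{x_0}\co \pi_1(S,p_0) \to V_{x_0}$ is an equivariant
  epimorphism, and it factors through $H_1(S,\BZ)$.
\end{proof}


\section{A realization for every representation in
  $\GL(k,\BZ)$}\label{sc:main}

It remains to pass from $\pi$ to an arbitrary surface group, and from
admissible lattices to arbitrary ones.

\begin{theorem}\label{th:A}
  Suppose $\Gamma$ is virtually the fundamental group of a closed
  hyperbolic surface, and let $\rho\co \Gamma \to \GL(k,\BZ)$ be any
  homomorphism.
  \begin{enumerate}
  \item There is a homomorphism $\Gamma \to \Aut F_n$, for some $n$,
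    and a $\Gamma$--equivariant epimorphism $F_n \to \BZ^k$.
  \item There is an orientation preserving action of $\Gamma$ on a
    closed connected oriented surface $S$ and a $\Gamma$--equivariant
    epimorphism $H_1(S,\BZ) \to \BZ^k$.
  \end{enumerate}
  In both cases the action can be chosen to be faithful on first
  homology, so that $\Gamma$ embeds in $\Out F_n$ and in $\MCG(S)$.
\end{theorem}

\begin{proof}
  Let $V$ be a $\Gamma$--lattice.  Any two closed hyperbolic surfaces
  have homeomorphic finite covers, so we may identify a finite index
  subgroup $\Gamma_1 \leq \Gamma$ with a finite index subgroup of
  $\pi$.  The $\pi$--lattice $V_1 = \BZ\pi \otimes_{\BZ\Gamma_1} V$
  has $V$ as a $\Gamma_1$--invariant direct summand.  Use Lemma
  \ref{lm:admissible} to choose $W$ such that $V_1 \otimes W$ is
  admissible, and let $\Gamma_2 \leq \Gamma_1$ be the kernel of the
  action of $\Gamma_1$ on $W$.  Then $\Gamma_2$ has finite index in
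  $\Gamma$, and $V$ is a quotient of $V_1 \otimes W$ as a
  $\Gamma_2$--lattice.

  By Propositions \ref{prop:free} and \ref{prop:surface}, the lattice
  $V$ therefore has a free realization over $\Gamma_2$, and a surface
  realization over $\Gamma_2$ with a fixed disk.  Lemma
  \ref{lm:induction} gives realizations of both kinds over $\Gamma$.

  For the last assertion, we apply this to the sum of $\BZ^k$ and a
  faithful $\Gamma$--lattice.  Such a lattice exists.  The units of
  norm one in an order of an indefinite quaternion division algebra
  over $\BQ$ act faithfully on the order, and they contain a closed
  hyperbolic surface group with finite index.  Hence a finite index
  subgroup of $\Gamma$ acts faithfully on $\BZ^4$, and the induced
  $\Gamma$--lattice is faithful.
\end{proof}

\begin{theorem}\label{th:B}
  Let $B$ be a closed hyperbolic surface and let $\rho\co \pi_1(B) \to
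  \GL(m,\BC)$ be irreducible.  The following are equivalent.
  \begin{enumerate}
  \item The trace of every $\rho(\gamma)$ is an algebraic integer.
  \item For some bundle over $B$ whose fiber $S$ is a closed oriented
    surface, $\rho$ is a quotient of $H_1(S,\BC)$.
  \item For some homomorphism $\pi_1(B) \to \Out F_n$, the
    representation $\rho$ is a quotient of $H_1(F_n,\BC)$.
  \end{enumerate}
  The same is true with ``composition factor'' in place of
  ``quotient''.
\end{theorem}

\begin{proof}
  If $\rho$ is a composition factor of a complexified lattice, then
  the eigenvalues of each $\rho(\gamma)$ are eigenvalues of an integer
  matrix, and (1) holds.  Conversely, an irreducible complex
  representation of a finitely generated group whose traces are
  algebraic integers is conjugate into $\GL(m,\mathcal{O})$, where
  $\mathcal{O}$ is the ring of integers of some number field
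  \cite{Bass}.  Then $V = \mathcal{O}^m$ is a $\pi_1(B)$--lattice and
  $\rho$ is a quotient of $V \otimes_\BZ \BC$.  Theorem \ref{th:A}
  gives (3), and it gives (2) for the bundle $(\widetilde{B} \times
  S)/\pi_1(B)$.
\end{proof}

We end with the dynamics of individual elements.  Call a
$\Gamma$--lattice $V$ \emph{strongly irreducible} if it has rank at
least two and every finite index subgroup of $\Gamma$ acts irreducibly
on $V \otimes \BQ$.  By Theorem \ref{th:A}, both parts of the next
proposition apply to every strongly irreducible lattice of a closed
hyperbolic surface group.

\begin{proposition}\label{prop:irreducible}
  Let $\Gamma$ be finitely generated and let $V$ be a strongly
  irreducible $\Gamma$--lattice.
  \begin{enumerate}
  \item If $V$ has a free realization, then some finite index subgroup
    of $\Gamma$ has a homomorphism to some $\Out F_n$ such that $V
    \otimes \BQ$ is a quotient of $H_1(F_n,\BQ)$ and the image
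    contains a fully irreducible element.
  \item If $V$ has a surface realization, then some finite index
    subgroup of $\Gamma$ has a homomorphism to some $\MCG(S_g)$ such
    that $V \otimes \BQ$ is a quotient of $H_1(S_g,\BQ)$ and the image
    contains a pseudo-Anosov element.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Among all homomorphisms from finite index subgroups of $\Gamma$ to
  groups $\Out F_n$ for which $V \otimes \BQ$ is a quotient of
  $H_1(F_n,\BQ)$, choose one with $n$ minimal.  Note that $n \geq 2$.
  If the image contains no fully irreducible element, then by Theorem
  \ref{th:HM} a finite index subgroup fixes the conjugacy class of a
  nontrivial proper free factor $A$.  As $A$ is its own normalizer,
  this subgroup acts by outer automorphisms on $A$.  It also acts by
  outer automorphisms on the free group $A'$ obtained from $F_n$ by
  killing $A$, and the sequence
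  \[ 0 \to H_1(A,\BQ) \to H_1(F_n,\BQ) \to H_1(A',\BQ) \to 0 \]
  is exact and equivariant.  By strong irreducibility, $V \otimes \BQ$
  is a quotient of one of the two outer terms.  This contradicts the
  choice of $n$.

  For (2), minimize the genus $g$ in the same way.  The image is
  infinite by strong irreducibility.  If it contains no pseudo-Anosov
  element, then by Theorem \ref{th:Ivanov} a finite index subgroup
  fixes an oriented essential simple closed curve $c$ up to isotopy.
  For this subgroup, $V \otimes \BQ$ has no nonzero submodule or
  quotient with trivial action.  So the surjection $H_1(S_g,\BQ) \to V
  \otimes \BQ$ kills $[c]$ and is nonzero on the orthogonal complement
  $[c]^\perp$ for the intersection form.  Now $[c]^\perp/\BQ[c]$ is
  the first homology of the surface obtained by cutting along $c$ and
  capping with disks.  One component of that surface has homology
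  mapping onto $V \otimes \BQ$, and it has smaller genus, a
  contradiction.
\end{proof}

The same proposition shows that hyperbolicity of the base cannot be
dropped from Theorem \ref{th:A}.

\begin{corollary}\label{co:torus}
  There is a $\BZ^2$--lattice of rank three that has neither a free
  realization nor a surface realization.
\end{corollary}

\begin{proof}
  Let $V$ be the ring of integers of a totally real cubic field.  By
  Dirichlet's theorem its unit group contains a subgroup $\Gamma \cong
  \BZ^2$, which acts faithfully on $V$ by multiplication.  Every
  nontrivial element of $\Gamma$ is irrational and so generates the
  field.  Hence $V$ is strongly irreducible.

  If $V$ had a realization of either kind, Proposition
  \ref{prop:irreducible} would give a homomorphism from a finite index
  subgroup of $\Gamma$ whose image contains a fully irreducible or
  pseudo-Anosov element.  This homomorphism is injective, because the
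  action on $V$ factors through it.  Its image is thus a copy of
  $\BZ^2$ in the centralizer of that element, contrary to Theorem
  \ref{th:HM} or Theorem \ref{th:Ivanov}.
\end{proof}


\end{document}
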